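\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sas}{\mathrm{G}(m,r)}
\newcommand{\pas}{\mathrm{Pos}(m)}
\newcommand{\SL}{\mathrm{SL}(m)}
\newcommand{\G}{\mathcal{G}}
\newcommand{\sig}{\Sigma}
\newcommand{\inv}{^{-1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\begin{document}
\title{Grassmannian Estimation by Elementary Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Auderset, Mazza and Ruh characterized the probability measures on a real or
complex Grassmannian that have a unique maximum likelihood estimate in the
matrix angular Gaussian model. This note gives a short proof of their criterion,
for all Borel probability measures, from Hadamard's inequality and Fatou's
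lemma. The estimate is obtained from a minimizing sequence of matrices of least
norm. If that sequence were unbounded, one fixed matrix would improve its terms
both in norm and in likelihood.

We also deduce their bound $n>m^2/(r(m-r))$ on the sample size, with Jensen's
inequality in place of linear programming.
\end{abstract}
\maketitle

\section{Introduction}

In signal processing and in dimension reduction, an observation is often a
linear subspace, that is, a point of the Grassmann manifold $\sas$ of
$r$-dimensional subspaces of $\R^m$ or $\C^m$. The span of $r$ independent
centered normal vectors is a natural model for such data \cite{chikuse}, and the
first question about it is whether the data determine a maximum likelihood
estimate of the covariance matrix.

The best known case is $r=1$, where the estimate is Tyler's scatter matrix.
Sufficient conditions for its existence were found in \cite{tyler} and
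\cite{kent}. The complete answer was given in \cite{amr05} by means of geodesic
convexity; see \cite{dt} for a systematic account of this method.

For arbitrary $r$, Auderset, Mazza and Ruh \cite{amr} showed that there is a
unique estimate exactly when no subspace meets the data in too large a dimension
on average. They view the log-likelihood as an average of Busemann functions and
appeal to Kapovich, Leeb and Millson \cite{klm}. Ciobotaru and Mazza \cite{cm}
develop the geometry in detail in the real case. For finite samples, the same
condition appears in two other subjects. Over $\C$, it is Mumford's stability
condition \cite[Proposition~4.3]{git}, which is tied to the minimization problem
by the Kempf--Ness theorem \cite{kn}; see Hu \cite{hu}. It also describes the
simple Brascamp--Lieb data of Bennett, Carbery, Christ and Tao \cite{bcct}.

The main difficulty is existence. The hypothesis concerns one subspace at a
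time, whereas a matrix may degenerate at many different rates, along a whole
flag of subspaces. In the geometric approach, one proves convexity, reduces
coercivity to the behavior along geodesic rays, computes the slope at infinity
in a basis adapted to the flag, and writes this slope as a positive combination
of contributions of single subspaces. The direct argument of
\cite[Section~5]{bcct} also sums over a flag, and needs a lower bound for
suitably selected minors which is uniform over all orthonormal bases.

We will show that none of these steps is needed. Among the matrices that reach a
given level of likelihood, we take one of least norm. If these matrices are
unbounded, their normalizations have a singular limit point $B$. Contracting the
range of $B$ lowers their norm, and the hypothesis, applied to the kernel of $B$
alone, shows that it also improves their likelihood. This is a contradiction.
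The rates of degeneration play no part, nothing is differentiated, and we need
not even know beforehand that the likelihood is bounded.

Several ingredients are borrowed. Singular limits of normalized matrices are the
device behind Furstenberg's lemma \cite{furstenberg}. Forster \cite{forster}
combined compactness with an improvement step for $r=1$ and finite samples in
general position. Our contractions belong to the one-parameter groups of
\cite{git}, and they are a familiar way to prove necessity (see e.g.\
\cite[Appendix~D]{fm} for $r=1$). Our proof of uniqueness is a midpoint version
of the convexity argument of \cite{amr05,amr}. What appears to be new is the
choice of least norm, by which a single contraction gives existence as well.

Section~\ref{s:model} fixes the notation. The criterion, Theorem~\ref{main}, is
stated and illustrated in Section~\ref{s:criterion}, and
Section~\ref{s:proof} contains its entire proof. Section~\ref{s:bound} derives
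the bound of \cite{amr} on the sample size.

\section{The statistical model}\label{s:model}

\subsection{Distributions on the Grassmannian}
Let $\F=\R$ or $\C$ and $0<r<m$. We write $A^*$ for the conjugate transpose of a
matrix $A$, $\|A\|$ for its operator norm, and $|x|$ for the Euclidean length of
a vector. A subspace of $\F^m$ is \emph{nontrivial} if it is neither $0$ nor
$\F^m$. The group of matrices in $\F^{m\times m}$ of determinant $1$ is denoted
by $\SL$, and the set of its positive definite self-adjoint elements by $\pas$.

The $r$-dimensional subspaces of $\F^m$ form a compact manifold $\sas$. Each of
them is the range $\langle X\rangle$ of a matrix $X\in\F^{m\times r}$ of rank
$r$. For $\sig\in\pas$, let $\G_\sig$ be the law of $\langle X\rangle$ when the
columns of $X$ are independent centered normal vectors of covariance $\sig$.

\subsection{Maximum likelihood estimates}
Up to a positive constant factor, the negative log-density of $\G_\sig$ with
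respect to $\G_I$ is (see \cite{chikuse,amr})
\[
\ell_U(\sig)=\frac12\log\frac{\det(X^*\sig\inv X)}{\det(X^*X)}
\qquad(U=\langle X\rangle).
\]
As in \cite{amr}, a \emph{Grassmannian estimate} (GE) of a Borel probability
measure $P$ on $\sas$ is a minimizer over $\pas$ of
\[
\ell_P(\sig)=\int\ell_U(\sig)\,dP(U).
\]
A GE of a sample is a GE of its empirical measure.

\section{The existence and uniqueness criterion}\label{s:criterion}

\begin{theorem}[{\cite[Theorem~1]{amr}}]\label{main}
Let $P$ be a Borel probability measure on $\sas$, over $\R$ or $\C$. For $P$ to
have exactly one GE, it is necessary and sufficient that every nontrivial
subspace $V$ of $\F^m$ satisfy
\begin{equation}\label{cond}
\int\dim(U\cap V)\,dP(U)<\frac rm\dim V.
\end{equation}
\end{theorem}

The integrand is upper semicontinuous in $U$, hence measurable. For empirical
measures, the theorem reads as follows.

\begin{corollary}\label{sample}
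A sample $U_1,\ldots,U_n$ in $\sas$ has exactly one GE if and only if
$\frac1n\sum_k\dim(U_k\cap V)<\frac rm\dim V$ for every nontrivial subspace $V$.
\end{corollary}

Before turning to the proof, we look at two examples.

\begin{example}
For $r=1$, condition \eqref{cond} says that the lines contained in $V$ have
total mass less than $\dim V/m$. This is the criterion of \cite{amr05}.
\end{example}

\begin{example}
Equality in \eqref{cond} can destroy either uniqueness or existence. In
$\mathrm{G}(2,1)$, take the sample of four lines spanned by $(1,0)$, $(1,0)$,
$(z,1)$ and $(z',1)$. If $(a,b)$ is the first row of $\sig\inv$, so that $a>0$
and $b\in\F$ are arbitrary, then
\[
8\,\ell_P(\sig)=\log(1+|az+b|^2)+\log(1+|az'+b|^2)+\text{constant}.
\]
For $z=z'$, every $\sig$ with $b=-az$ is a GE. For $z\ne z'$, the infimum is
approached as $(a,b)\to0$ but is not attained.
\end{example}

\section{Likelihood and volume}\label{s:proof}

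It is convenient to work with square roots of $\sig\inv$. The map
$A\mapsto\sig_A=(A^*A)\inv$ sends $\SL$ onto $\pas$. For $A\in\SL$ and
$U=\langle X\rangle$, put
\[
j(A,U)=\frac12\log\frac{\det(X^*A^*AX)}{\det(X^*X)},
\qquad
L(A)=\int j(A,U)\,dP(U)=\ell_P(\sig_A).
\]
Thus $\sig_A$ is a GE if and only if $A$ minimizes $L$. The function $j$ is
continuous and $\sas$ is compact, so $L$ is finite and continuous. The number
$e^{j(A,U)}$ is the factor by which $A$ multiplies volumes in $U$ (its square
root if $\F=\C$). The definition gives $j(SA,U)=j(S,AU)+j(A,U)$, whence
\begin{equation}\label{chain}
L(SA)-L(A)=\int j(S,AU)\,dP(U)\qquad(S,A\in\SL).
\end{equation}

Hadamard's inequality states that the determinant of a positive definite matrix
is at most the product of its diagonal entries. Therefore
\begin{equation}\label{hadamard}
j(A,U)\le\sum_{i=1}^r\log|Ax_i|
\quad\text{for every orthonormal basis $x_1,\ldots,x_r$ of $U$.}
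\end{equation}
Equality holds for an orthonormal basis that diagonalizes the form $|Ax|^2$
on~$U$.

We abbreviate
\[
\delta(U,V)=\frac rm\dim V-\dim(U\cap V),
\]
so that \eqref{cond} becomes $\int\delta(U,V)\,dP(U)>0$. For a nontrivial
subspace $W$ of dimension $w$, let $S_W$ be the matrix that multiplies $W$ by
$e^{w/m-1}<1$ and $W^\perp$ by $e^{w/m}$. It belongs to $\pas$.

\begin{lemma}\label{lemma}
Let $U\in\sas$.
\begin{enumerate}
\item[(a)] If $W$ is a nontrivial subspace, then $j(S_W,U)\le\delta(U,W)$.
\item[(b)] If $H\in\pas$, then $2j(H,U)\le j(H^2,U)$, with equality only if $U$
is spanned by eigenvectors of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Extend an orthonormal basis of $U\cap W$ to one of $U$, and apply
\eqref{hadamard} to $S_W$. Each of the $r$ terms is at most $w/m$, and
$\dim(U\cap W)$ of them equal $w/m-1$.

(b) Take a basis giving equality in \eqref{hadamard} for $H^2$. By the
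Cauchy--Schwarz inequality, $|Hx_i|^2=x_i^*H^2x_i\le|H^2x_i|$, so
\[
2j(H,U)\le\sum_i\log|Hx_i|^2\le\sum_i\log|H^2x_i|=j(H^2,U).
\]
In case of equality, each $x_i$ is an eigenvector of $H^2$, hence of $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Necessity.} Suppose that $\sig_A$ is the only GE. Let $V$ be nontrivial
and put $S=S_{AV}$. Since $S^*S\ne I$, we have $\sig_{SA}\ne\sig_A$. By
\eqref{chain} and Lemma~\ref{lemma}(a),
\[
0<L(SA)-L(A)\le\int\delta(AU,AV)\,dP(U)=\int\delta(U,V)\,dP(U).
\]

\smallskip
\emph{Existence.} Assume \eqref{cond}. Choose real numbers $c_k>\inf L$ tending
to $\inf L$, which for all we know may be $-\infty$. The set
$\{A\in\SL\mid L(A)\le c_k\}$ is nonempty and closed in $\F^{m\times m}$. Let
$A_k$ be an element of it \emph{of least norm}. If the sequence $(A_k)$ is
bounded, any of its limit points lies in $\SL$ and minimizes $L$.

Otherwise, we pass to a subsequence with $\|A_k\|\to\infty$ and
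$A_k/\|A_k\|\to B$. Then $\|B\|=1$ and $\det B=\lim\|A_k\|^{-m}=0$, so the
kernel $V$ and the range $W$ of $B$ are nontrivial. Put $S=S_W$. As $S$
contracts the range of $B$,
\[
\|SA_k\|/\|A_k\|\to\|SB\|<1.
\]
For large $k$, the choice of $A_k$ therefore forces $L(SA_k)>c_k\ge L(A_k)$. By
\eqref{chain},
\begin{equation}\label{positive}
\int j(S,A_kU)\,dP(U)>0\qquad\text{for all large $k$.}
\end{equation}

Now fix $U$. By compactness and continuity, $\limsup_k j(S,A_kU)=j(S,U')$ for
some limit point $U'$ of the sequence $(A_kU)$ in $\sas$. For $x\in U$, the
vectors $A_kx/\|A_k\|\in A_kU$ converge to $Bx$. Hence $U'\cap W$ contains $BU$,
which has dimension $r-\dim(U\cap V)$. Lemma~\ref{lemma}(a) gives
\[
\limsup_k j(S,A_kU)\le\delta(U',W)
\le\frac rm(m-\dim V)-r+\dim(U\cap V)=-\delta(U,V).
\]
Since $j(S,\cdot)$ is bounded, Fatou's lemma and \eqref{cond} yield
\[
\limsup_k\int j(S,A_kU)\,dP(U)\le-\int\delta(U,V)\,dP(U)<0,
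\]
contrary to \eqref{positive}.

\smallskip
\emph{Uniqueness.} Assume \eqref{cond}, and let $\sig_A$ and $\sig'$ be GEs.
Then $\sig'=\sig_{H^2A}$ with $H=(A\sig'A^*)^{-1/4}\in\pas$. By \eqref{chain}
and Lemma~\ref{lemma}(b),
\[
0\le2\bigl(L(HA)-L(A)\bigr)\le L(H^2A)-L(A)=0.
\]
So, for $P$-almost all $U$, we have $2j(H,AU)=j(H^2,AU)$, and $AU$ is spanned by
eigenvectors of $H$. Let $V_1,\ldots,V_p$ be the inverse images under $A$ of the
eigenspaces of $H$. Then $\F^m=\bigoplus_iV_i$, and almost every $U$ equals
$\bigoplus_i(U\cap V_i)$, so that
\[
\sum_{i=1}^p\int\delta(U,V_i)\,dP(U)=r-r=0.
\]
If $p\ge2$, all the $V_i$ are nontrivial and every term is positive by
\eqref{cond}. Hence $p=1$, which means that $H=I$ and $\sig'=\sig_A$.
\end{proof}

\section{The sample size bound}\label{s:bound}

It remains to see when a random sample passes the test of
Corollary~\ref{sample}. Here ``almost all'' refers to the product measure
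$\G_\sig^{\otimes n}$, for any $\sig\in\pas$.

\begin{theorem}[{\cite[Section~5]{amr}}]\label{bound}
If $n>m^2/(r(m-r))$, then almost every sample $U_1,\ldots,U_n$ in $\sas$, over
$\R$ or $\C$, has exactly one GE.
\end{theorem}

We keep the dimension count of \cite[Proposition~2]{amr}, and prove it in matrix
coordinates. For $0<s<m$, set $\varphi_s(t)=t(m-r-s+t)$.

\begin{proposition}\label{count}
For almost every sample $U_1,\ldots,U_n$, every nontrivial subspace $V$
satisfies
\begin{equation}\label{codim}
\sum_{k=1}^n\varphi_s(d_k)\le s(m-s),
\qquad\text{where $s=\dim V$ and $d_k=\dim(U_k\cap V)$.}
\end{equation}
\end{proposition}

\begin{proof}
Write $U_k=\langle X_k\rangle$. As normal laws have densities, it is enough to
show that the exceptional tuples $(X_1,\ldots,X_n)$ form a Lebesgue null set in
$\F^{nmr}$. After a permutation of the coordinates, any subspace $V$ of
dimension $s$ is the graph $\{(y,Ty)\mid y\in\F^s\}$ of a matrix
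$T\in\F^{(m-s)\times s}$. There are finitely many choices of the permutation and
of integers $s,d_1,\ldots,d_n$ violating \eqref{codim}, so we may fix them.
Write
\[
X_k=\begin{pmatrix}Y_k\\TY_k+Z_k\end{pmatrix},
\qquad Y_k\in\F^{s\times r},\quad Z_k\in\F^{(m-s)\times r}.
\]
For $a\in\F^r$, we have $X_ka\in V$ if and only if $Z_ka=0$, so $Z_k$ has rank
$r-d_k$. The $p\times q$ matrices of rank $\rho$ form a submanifold of
codimension $(p-\rho)(q-\rho)$ over $\F$. For $Z_k$, this codimension is
$\varphi_s(d_k)$. Hence the data $(T,Y_1,Z_1,\ldots,Y_n,Z_n)$ lie in a manifold
whose dimension over $\F$ is
\[
s(m-s)+nmr-\sum_k\varphi_s(d_k)<nmr.
\]
A smooth image of this manifold in $\F^{nmr}$ is a null set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}]
Suppose that a sample as in Proposition~\ref{count} does not have exactly one
GE. By Corollary~\ref{sample}, there is a nontrivial $V$ for which the mean
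$\bar d$ of the $d_k$ is at least $rs/m$. At $t=rs/m$, the two factors of
$\varphi_s(t)$ are $rs/m$ and $(m-r)(m-s)/m$. Both are positive, so $\varphi_s$
increases from there on. Since $\varphi_s$ is convex, Jensen's inequality and
\eqref{codim} give
\[
\frac{r(m-r)\,s(m-s)}{m^2}=\varphi_s\Bigl(\frac{rs}m\Bigr)
\le\varphi_s(\bar d)\le\frac1n\sum_{k=1}^n\varphi_s(d_k)\le\frac{s(m-s)}n.
\]
Thus $n\le m^2/(r(m-r))$.
\end{proof}

\end{document}
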